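\documentclass[reqno,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\bB}{{\mathbb{B}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\sA}{{\mathcal{A}}}
\newcommand{\sF}{{\mathcal{F}}}
\newcommand{\sI}{{\mathcal{I}}}
\newcommand{\sO}{{\mathcal{O}}}
\newcommand{\sP}{{\mathcal{P}}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\gin}{\operatorname{gin}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\afspan}{\operatorname{affine-span}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Initial monomial invariants via maximal ranks}
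\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grundmeier and Lebl attached a generic initial monomial subspace to a
holomorphic or real-analytic CR map, and showed that it is unchanged by
biholomorphisms of the source and linear fractional maps of the target.
We give a short self-contained proof. The subspace is read off from the
maximal ranks of truncated Taylor expansions, and one comparison of lowest
order terms shows that equivalent maps have the same maximal ranks.
Galligo's theorem is not used, and nothing is put in general position in the
comparison. The method also covers spaces of infinite dimension and the
generic initial ideal of a rational map.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

Let $F \colon U \to \C^N$ and $G \colon W \to \C^N$ be holomorphic maps on
domains in $\C^n$. We call $F$ and $G$ \emph{equivalent} if
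\begin{equation} \label{eq:equiv}
F \circ \tau = \chi \circ G
\end{equation}
for a biholomorphism $\tau \colon W \to U$ and a linear fractional map
$\chi \in \Aut(\bP^N)$, where $\C^N$ is viewed inside $\bP^N$. For proper maps
between the unit balls $\bB^n$ and $\bB^N$, with $\tau$ and $\chi$
automorphisms of the balls, this relation is \emph{spherical equivalence}.
In CR geometry one studies the same relation for maps into the hyperquadric
\begin{equation}
Q(a,b) = \Bigl\{ z \in \C^{a+b} :
\sum_{j > b} \abs{z_j}^2 - \sum_{j \leq b} \abs{z_j}^2 = 1 \Bigr\} .
\end{equation}

Assuming enough regularity at the boundary, Faran~\cite{Faran} found the four
classes of proper maps from $\bB^2$ to $\bB^3$, and
Forstneri\v{c}~\cite{Forstneric} showed that proper maps of balls are rational
when $n \geq 2$. Complete classifications are rare, so it is useful to have
invariants that can be computed.

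One source of these is the generic initial ideal, or \emph{gin}, which goes
back to Grauert~\cite{Grauert} and Galligo~\cite{Galligo}; see
Green~\cite{Green} for an account. Grundmeier, Lebl, and Vivas~\cite{GLV}
adapted Galligo's theorem to finite dimensional spaces of holomorphic
functions. Building on that work, Grundmeier and Lebl~\cite{GL} proved two
invariance theorems. The first concerns the ideal $\sI(F)$ generated by the
components of a homogenized rational map $F$.

\begin{thm}[Grundmeier--Lebl] \label{thm:rational}
If $F$ and $G$ are the homogenizations of two spherically equivalent rational
proper maps from $\bB^n$ to $\bB^N$, then
\begin{equation}
\gin\bigl(\sI(F)\bigr) = \gin\bigl(\sI(G)\bigr) .
\end{equation}
\end{thm}

The second, which is the more substantial, does not assume rationality.
Let $\afspan F$ be the linear span of $1$ and the components of $F$.
Its gin is spanned by the initial monomials of its elements in generic affine
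coordinates. For a CR map one uses the holomorphic extension.

\begin{thm}[Grundmeier--Lebl] \label{thm:cr}
Let $F \colon M \to Q(a,b)$ and $G \colon M' \to Q(a,b)$ be real-analytic CR
maps on connected real-analytic CR submanifolds of $\C^n$. If
$F \circ \tau = \chi \circ G$ for a real-analytic CR isomorphism
$\tau \colon M' \to M$ and a linear fractional automorphism $\chi$ of
$Q(a,b)$, then
\begin{equation}
\gin(\afspan F) = \gin(\afspan G) .
\end{equation}
\end{thm}

In this article we prove both theorems, including the existence of the gins,
from two short lemmas. List the monomials as $m_1, m_2, \ldots$, lower degrees
first, and let $\pi_k$ keep the first $k$ terms of a Taylor series.
Lemma~\ref{lemma:rank} says that for a space $X$ of holomorphic functions
\begin{equation} \label{eq:formula}
\gin(X) = \spn \{ m_k : \rho_k > \rho_{k-1} \} ,
\qquad
\rho_k = \max_T \, \dim \pi_k (X \circ T) ,
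\end{equation}
where $T$ ranges over \emph{all} affine coordinate systems centered in the
domain. Lemma~\ref{lemma:lowest} matches the coordinate systems for two
equivalent maps so that all the ranks agree. The maxima then agree too.

The proof in \cite{GL} first quotes the affine Galligo theorem of \cite{GLV},
and extends it to infinite dimensions by approximation in a Fr\'echet space.
It then uses three separate lemmas, for the target automorphism, the source
biholomorphism, and multiplication by a function, the last two after a
normalization at a base point. With \eqref{eq:formula}, the Galligo theorem
and the approximation are not needed, and the three lemmas are replaced by one
identity valid at every point. The proof of Theorem~\ref{thm:cr} does not even
use that the monomial order is multiplicative. It also gives more: the
collection of all initial subspaces, generic or not, is an invariant.

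The ingredients are not new. Maximizing ranks is a standard way to obtain
generic initial monomials; it appears in the proof of
\cite[Proposition 5.5]{GLV}, which is modeled on \cite[Theorem 1.27]{Green}.
Lazarsfeld and Musta\c{t}\u{a}~\cite[\S 5]{LM} use a similar semicontinuity
argument for Okounkov bodies. The computation in Lemma~\ref{lemma:lowest}
merges those in \cite[Lemmas 6.5 and 6.6]{GL}. Our contribution is to take the
maximal ranks as the invariant, after which these two steps are the whole
proof.

In section~\ref{section:ranks} we prove \eqref{eq:formula}. We treat rational
maps in section~\ref{section:rational}, and holomorphic and CR maps in
section~\ref{section:maps}. The proof of Theorem~\ref{thm:cr} uses only
sections~\ref{section:ranks} and~\ref{section:maps}. Finally, in
section~\ref{section:borel} we recover the Borel-fixed property of the gin,
which neither theorem needs, and work out an example.

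\section{Initial monomials and ranks} \label{section:ranks}

We begin with the definitions, following the conventions of \cite{GL}.
Fix a total order on the monomials in $z_1,\ldots,z_n$ such that
\begin{enumerate}[(i)]
\item $z_1 > \cdots > z_n$,
\item multiplication by a monomial preserves the order,
\item of two monomials of different degrees, the one of lower degree is larger.
\end{enumerate}
By (iii) the monomials form a sequence $1 = m_1 > m_2 > \cdots$.

For a nonzero holomorphic germ $f$ at $0$, the \emph{initial monomial}
$\ini(f)$ is the first $m_k$ that occurs in its Taylor series. For a vector
space $Y$ of germs, $\ini(Y)$ is the span of the initial monomials of its
nonzero elements. Let $\pi_k f$ be the part of the Taylor series involving
$m_1,\ldots,m_k$, and let $\pi_0 = 0$. The kernel of the surjection
$\pi_k Y \to \pi_{k-1} Y$ is $\pi_k Y \cap \C m_k$, so
\begin{equation} \label{eq:jump}
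m_k \in \ini(Y)
\iff m_k \in \pi_k Y
\iff \dim \pi_k Y = \dim \pi_{k-1} Y + 1 .
\end{equation}
Thus $\dim \pi_k Y$ is the number of monomials among $m_1,\ldots,m_k$ that lie
in $\ini(Y)$.

Let $U \subset \C^n$ be a domain. A \emph{frame} is an affine map
$T(z) = p + Az$ with $p \in U$ and $A$ invertible. The frames form the
connected complex manifold $\sF(U) = U \times GL_n(\C)$. For a subspace
$X \subset \sO(U)$, let $X \circ T$ be the space of germs at $0$ of the
functions $f \circ T$, $f \in X$.

\begin{lemma} \label{lemma:rank}
Let $X \subset \sO(U)$ be any vector subspace, and let $\sP$ be a connected
complex submanifold of $\sF(U)$. Set
\begin{equation}
\rho_k = \max_{T \in \sP} \, \dim \pi_k(X \circ T) ,
\qquad
\sA_k = \{ T \in \sP : \dim \pi_k(X \circ T) = \rho_k \} .
\end{equation}
Then each $\sA_k$ is open and dense in $\sP$, and for
$T \in \sA = \bigcap_k \sA_k$,
\begin{equation} \label{eq:gin}
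\ini(X \circ T) = \spn \{ m_k : \rho_k > \rho_{k-1} \} .
\end{equation}
If $\dim X < \infty$, then $\sA$ itself is open and dense.
\end{lemma}

\begin{proof}
Let $r = \rho_k$, which is at most $k$. If $r = 0$, then $\sA_k = \sP$.
Otherwise, $T \in \sA_k$ exactly when, for some $f_1,\ldots,f_r \in X$, the
coefficient matrix of $\pi_k(f_1 \circ T),\ldots,\pi_k(f_r \circ T)$ has a
nonzero $r \times r$ minor. These minors are holomorphic in $T$, and at least
one is not identically zero. So $\sA_k$ is open and, as $\sP$ is connected,
dense. Equation \eqref{eq:gin} follows from \eqref{eq:jump}.

If $\dim X < \infty$, the nondecreasing sequence $\rho_k$ is constant from some
index $K$ on. Since $\dim \pi_k(X \circ T)$ is also nondecreasing in $k$, we
have $\sA_K \subset \sA_k$ for $k \geq K$. Hence
$\sA = \sA_1 \cap \cdots \cap \sA_K$.
\end{proof}

\begin{defn}
The \emph{generic initial monomial subspace} $\gin(X)$ is the right-hand side
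of \eqref{eq:gin} for $\sP = \sF(U)$.
\end{defn}

By Baire's theorem $\sA$ is dense in every case. By the lemma, $\gin(X)$ is
the value of $\ini(X \circ T)$ at a generic affine $T$, which is the
definition in \cite{GL}. Two consequences will be used below. First, by
\eqref{eq:jump},
\begin{equation} \label{eq:collection}
\text{the collection $\{ \ini(X \circ T) : T \in \sP \}$ determines every
$\rho_k$, and so the gin.}
\end{equation}
Second, restricting $X$ to a subdomain $V \subset U$ does not change the gin,
because the open set $\sF(V)$ meets every $\sA_k$.

\section{Homogeneous ideals and rational maps} \label{section:rational}

In this section the variables are $Z_0,\ldots,Z_n$, and we allow only linear
frames. That is, we apply Lemma~\ref{lemma:rank} with $U = \C^{n+1}$,
$\sP = GL_{n+1}(\C)$, and $X = \sI$ a homogeneous polynomial ideal. We write
$\gin(\sI)$ for the resulting space \eqref{eq:gin}.

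Let us check that this is the classical generic initial ideal. Since $\sI$
contains the lowest homogeneous part of each of its elements, (ii) and (iii)
show that $\ini(\sI \circ T)$ is the usual initial ideal. As $\sA$ is
nonempty, $\gin(\sI)$ is an ideal. By the Hilbert basis theorem it is generated
by some of $m_1,\ldots,m_K$, for some $K$. If
$T \in \sA_1 \cap \cdots \cap \sA_K$, then $\ini(\sI \circ T)$ contains these
generators, so it contains $\gin(\sI)$. Counting monomials gives
$\dim \pi_k(\sI \circ T) \geq \rho_k$ for all $k$, that is, $T \in \sA$.
Thus $\ini(\sI \circ T) = \gin(\sI)$ on an open dense set of $T$.

The \emph{homogenization} of a rational map is its expression in homogeneous
coordinates by forms of one degree with no common factor. By unique
factorization it is determined up to a nonzero constant. The next argument is
that of \cite{GL}, with Lemma~\ref{lemma:rank} in place of Galligo's theorem.

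\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Automorphisms of balls are linear fractional \cite[Theorem 2.2.5]{Rudin}, so
$\tau$ and $\chi$ are given by invertible matrices $T_0$ and $L$. Then
$F \circ T_0$ and $LG$ are homogenizations of the same map, and therefore
$\sI(F) \circ T_0 = \sI(LG) = \sI(G)$. As $T$ runs through $GL_{n+1}(\C)$, the
ideals $\sI(F) \circ T$ and $\sI(G) \circ T$ run through the same collection.
Apply \eqref{eq:collection}.
\end{proof}

\section{Gins of holomorphic and CR maps} \label{section:maps}

We return to arbitrary frames. A biholomorphism $\tau \colon W \to U$ of
domains in $\C^n$ carries the frame $T(z) = q + Bz$ of $W$ to the frame
\begin{equation}
(\tau_* T)(z) = \tau(q) + \tau'(q) B z
\end{equation}
of $U$. The map $\tau_* \colon \sF(W) \to \sF(U)$ is a bijection, with inverse
$(\tau^{-1})_*$.

\begin{lemma} \label{lemma:lowest}
Let $X \subset \sO(U)$ be a vector subspace, let $\varphi \in \sO(W)$ have no
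zeros, and put $Y = \{ \varphi \cdot (f \circ \tau) : f \in X \}$. Then
\begin{equation} \label{eq:frames}
\ini(Y \circ T) = \ini(X \circ \tau_* T)
\qquad \text{for every $T \in \sF(W)$.}
\end{equation}
In particular, $\gin(Y) = \gin(X)$.
\end{lemma}

\begin{proof}
Let $S = \tau_* T$. Then $\tau \circ T = S \circ \psi$ with
$\psi(z) = z + O(\abs{z}^2)$. Given a nonzero $f \in X$, write
$f \circ S = h + O(\abs{z}^{d+1})$ with $h \neq 0$ homogeneous of degree $d$.
Then
\begin{equation}
\bigl( \varphi \cdot (f \circ \tau) \bigr) \circ T
= (\varphi \circ T) \cdot (f \circ S \circ \psi)
= \varphi\bigl(T(0)\bigr) \, h + O(\abs{z}^{d+1}) .
\end{equation}
By (iii), this germ and $f \circ S$ both have initial monomial $\ini(h)$,
which proves \eqref{eq:frames}. As $\tau_*$ is a bijection,
\eqref{eq:collection} gives $\gin(Y) = \gin(X)$.
\end{proof}

The conclusion $\gin(Y) = \gin(X)$ holds for any $\varphi \not\equiv 0$, since
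we may restrict to a ball where $\varphi$ has no zeros. With $\varphi = 1$,
the lemma shows that two overlapping connected charts of a complex manifold
give the same gin. So $\gin(X)$ is defined for a space $X$ of holomorphic
functions on any connected complex manifold, and can be computed in any chart.
We now obtain \cite[Theorem 7.1]{GL}.

\begin{thm} \label{thm:hol}
Let $F \colon U \to \C^N$ and $G \colon W \to \C^N$ be holomorphic maps on
connected complex manifolds. If $F \circ \tau = \chi \circ G$ for a
biholomorphism $\tau \colon W \to U$ and $\chi \in \Aut(\bP^N)$, then
$\gin(\afspan F) = \gin(\afspan G)$.
\end{thm}

\begin{proof}
Passing to charts, assume that $U$ and $W$ are domains. Let $L$ be an
invertible matrix representing $\chi$. In homogeneous coordinates the
hypothesis reads
\begin{equation}
L \begin{pmatrix} 1 \\ G \end{pmatrix}
= \varphi \begin{pmatrix} 1 \\ F \circ \tau \end{pmatrix} .
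\end{equation}
Here $\varphi$ is the first component of the left-hand side, so it is
holomorphic. It has no zeros because the left-hand side never vanishes. Taking
the span of the components on each side gives
$\afspan G = \varphi \cdot \bigl( (\afspan F) \circ \tau \bigr)$, and
Lemma~\ref{lemma:lowest} applies.
\end{proof}

To define the gin of a CR map we need the following standard extension theorem;
see \cite[\S\S 1.7--1.8]{BER}. \emph{Near each of its points, a real-analytic
CR submanifold $M \subset \C^n$ is a generic submanifold of a unique germ of
complex submanifold $\widehat{M} \subset \C^n$. Every germ of a real-analytic
CR function on $M$ is the restriction of exactly one holomorphic germ on
$\widehat{M}$.}

For a real-analytic CR map $F$ on $M$, let $\widehat{F}$ be its extension at a
point $p$, and define $\gin(\afspan F) = \gin(\afspan \widehat{F})$. The same
extension serves at all points of $M$ near $p$. Hence the result is locally
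constant in $p$, and is independent of $p$ when $M$ is connected. If $M$ is
generic in $\C^n$, for instance a hypersurface, then $\widehat{M}$ is open in
$\C^n$ and this is the definition in \cite{GL}. The other case is discussed in
Remark~\ref{remark:nongeneric}.

\begin{proof}[Proof of Theorem~\ref{thm:cr}]
Fix $q \in M'$, and extend $\tau$ and $G$ at $q$, and $\tau^{-1}$ and $F$ at
$\tau(q)$. By uniqueness of extensions, a holomorphic identity that holds on
$M'$ or $M$ also holds on $\widehat{M'}$ or $\widehat{M}$. Apply this to the
defining equations of $\widehat{M}$ and $\widehat{M'}$, composed with $\tau$
and $\tau^{-1}$, and then to $\tau^{-1} \circ \tau = \mathrm{id}$ and
$\tau \circ \tau^{-1} = \mathrm{id}$. We find that $\widehat{\tau}$ is a
biholomorphism of $\widehat{M'}$ onto $\widehat{M}$. The map $\chi$ has no pole
at $G(q)$, as its value there is $F(\tau(q))$. So uniqueness also gives
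$\widehat{F} \circ \widehat{\tau} = \chi \circ \widehat{G}$ near $q$, and
Theorem~\ref{thm:hol} applies.
\end{proof}

\begin{remark} \label{remark:nongeneric}
When $M$ is not generic, extensions to an open set of $\C^n$ are not unique,
and their gins can differ. The inclusion of the circle
$\{ \abs{z_1} = 1, z_2 = 0 \}$ in $Q(2,0)$ extends to both $(z_1,0)$ and
$(z_1,z_2)$, with gins $\spn\{1,z_1\}$ and $\spn\{1,z_1,z_2\}$. This is why we
extend only to $\widehat{M}$. If one prefers ambient extensions, the theorem
holds in the form that $F$ and $G$ have the same set of possible gins. Indeed,
after straightening $\widehat{M}$ and $\widehat{M'}$, we can extend
$\widehat{\tau}$ to a local biholomorphism $\widetilde{\tau}$ of $\C^n$. Then
$\widetilde{F} \mapsto \chi^{-1} \circ \widetilde{F} \circ \widetilde{\tau}$ is
a bijection from the ambient extensions of $F$ at $\tau(q)$ to those of $G$ at
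$q$. It preserves the gin by Theorem~\ref{thm:hol}.
\end{remark}

\section{The Borel-fixed property} \label{section:borel}

The main theorems are now proved. The version of Galligo's theorem in
\cite[Theorem 6.2]{GL} makes one assertion beyond Lemma~\ref{lemma:rank},
namely that the gin is \emph{affine-Borel-fixed}. For completeness we derive it
from the maximality of $\rho_k$, in any dimension. The idea of differentiating
in a family of coordinate changes is well known; see \cite{Green},
\cite{Floystad}, and, for Okounkov bodies at a very general point, \cite{FL}.

\begin{prop} \label{prop:borel}
Let $X \subset \sO(U)$ be a vector subspace. If $z^\alpha \in \gin(X)$ and
$\alpha_j > 0$, then $\mu z^\alpha / z_j \in \gin(X)$ for each
$\mu \in \{ 1, z_1, \ldots, z_{j-1} \}$.
\end{prop}

\begin{proof}
Fix $T \in \sA$, put $Y = X \circ T$, and choose $g \in Y$ with
$\ini(g) = z^\alpha$. Write $\mu z^\alpha / z_j = m_k$. Since $\mu > z_j$, we
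have $m_k > z^\alpha$, so $\pi_k g = 0$. Let $\sigma_t$ be the affine map that
adds $t\mu(z)$ to the $j$th coordinate. For small $t$, the map
$T \circ \sigma_t$ is a frame. By (ii), the initial monomial of
$\mu \, \partial g / \partial z_j$ is $m_k$, and hence
\begin{equation}
\lim_{t \to 0} \frac{\pi_k (g \circ \sigma_t)}{t}
= \pi_k \Bigl( \mu \frac{\partial g}{\partial z_j} \Bigr)
= c \, m_k , \qquad c \neq 0 .
\end{equation}
Choose $g_1,\ldots,g_r \in Y$ so that the $\pi_k g_i$ form a basis of
$\pi_k Y$; here $r = \rho_k$. For small $t \neq 0$, the $r+1$ vectors
$\pi_k(g_i \circ \sigma_t)$ and $\pi_k(g \circ \sigma_t)/t$ lie in
$\pi_k(X \circ T \circ \sigma_t)$, which has dimension at most $r$. They are
therefore linearly dependent, and so are their limits $\pi_k g_i$ and
$c \, m_k$. Thus $m_k \in \pi_k Y$, and \eqref{eq:jump} gives
$m_k \in \ini(Y) = \gin(X)$.
\end{proof}

By \eqref{eq:frames}, equivalent maps on domains have the same collection
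$\{ \ini(X \circ T) : T \in \sF(U) \}$, where $X$ is the affine span. We finish
by showing that this collection is a strictly finer invariant than $\gin(X)$.

\begin{example}
Consider Faran's three nonlinear proper maps from $\bB^2$ to $\bB^3$,
\begin{equation}
(z_1, z_1 z_2, z_2^2), \qquad
(z_1^2, \sqrt{2}\, z_1 z_2, z_2^2), \qquad
(z_1^3, \sqrt{3}\, z_1 z_2, z_2^3) .
\end{equation}
Each affine span has dimension $4$, so each gin contains four monomials. Each
map is an immersion at some point, so $\rho_3 = 3$ and the gin contains
$1, z_1, z_2$. Proposition~\ref{prop:borel} forces the fourth monomial to be
$z_1^2$. The three gins therefore coincide.

The collections do not. For the first map, $z_1 - p_1$ is in the affine span
for every point $p$, so every initial subspace contains a linear monomial. For
the other two, there is no linear monomial exactly when the derivative of the
map vanishes at $T(0)$, that is, when $T(0) = 0$. For such frames the initial
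monomials have degrees $0,2,2,2$ for the second map and $0,2,3,3$ for the
third.
\end{example}

\end{document}
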